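\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Approximations of irrationals with Lagrange value $3$]{On the number and the position of the good approximations of irrationals with Lagrange value $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_3(n)$ be the set of irrationals $x$ with Lagrange value $3$ whose continued fraction is the right half of a sequence of Markov value $3$, and for which $|x-\frac pq|<\frac1{3q^2}$ has exactly $n$ solutions. Cao, Erazo and Moreira proved that $Y_3(n)$ is uncountable for all $n\in\NN\cup\{\infty\}$. We determine all these sets: the solutions correspond to the non-zero digits of an expansion of Ostrowski type.

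We then show that the sizes of the $n$ solutions can be prescribed along with their number. Up to bounded factors, the only restriction is that the logarithms of the denominators grow at least geometrically with ratio $1+\sqrt2$. Every pattern allowed by this restriction is realized by a continuum of numbers, except the extremal one, which is realized by countably many. We also find the exact packing gauge of each $Y_3(n)$. The packing measure of $Y_3(0)$ is $\pi^2/6$ times the constant in Zagier's count of Markov triples.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Approximation with constant $3$}
Let $x=[x_0;x_1,x_2,\dots]$ be an irrational number with convergents $p_i/q_i$. For $i\ge1$ we have
\begin{equation}\label{perron}
\left|x-\frac{p_{i-1}}{q_{i-1}}\right|=\frac1{\lambda_i(x)q_{i-1}^2},\qquad
\lambda_i(x)=[x_i;x_{i+1},\dots]+[0;x_{i-1},\dots,x_1].
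\end{equation}
The \emph{Lagrange value} of $x$ is $k(x)=\limsup_i\lambda_i(x)$. The \emph{Markov value} of a bi-infinite sequence $\underline x=(x_i)_{i\in\ZZ}$ of positive integers is
$$
m(\underline x)=\sup_{i\in\ZZ}\big([x_i;x_{i+1},\dots]+[0;x_{i-1},x_{i-2},\dots]\big).
$$
Markov \cite{Markov} proved that every $x$ with $k(x)<3$ is quadratic, and that the Lagrange values of these numbers accumulate only at $3$. When $k(x)=3$, the Lagrange value does not tell how many reduced fractions satisfy
\begin{equation}\label{ineq}
\left|x-\frac pq\right|<\frac1{3q^2}.
\end{equation}
We call these fractions the \emph{solutions} for $x$. Their denominators are denoted by $Q_1(x)\le Q_2(x)\le\cdots$, and $N(x,Q)$ is the number of solutions with $q\le Q$.

Let $\NN=\{0,1,\dots\}$ and $n\in\NN\cup\{\infty\}$. As in \cite{CEM1}, $X_3(n)$ is the set of $x\in k^{-1}(3)$ with exactly $n$ solutions, and $Y_3(n)$ consists of those $x=[0;x_1,x_2,\dots]\in X_3(n)$ for which $(x_i)_{i\ge1}$ extends to a bi-infinite sequence of Markov value $3$. We write $Y_3$ for the union of all the $Y_3(n)$.

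Gurwood \cite{Gurwood} characterized the irrationals without solutions and showed that there are uncountably many; see \cite{CEM2} for the history. The main theorem of Cao, Erazo and Moreira \cite[Theorem 1.6]{CEM1} is that $Y_3(n)$, and hence $X_3(n)$, is uncountable for every $n\in\NN\cup\{\infty\}$. They prove it by constructing particular families of examples. In \cite[Theorem 1.1]{CEM2} the same authors describe, from the last solution onwards, the continued fraction of every irrational with finitely many solutions. That theorem bounds the number of solutions by the position of the last one. It does not separate the sets $Y_3(n)$, $n\geq1$, from each other, and it does not concern $n=\infty$. The best constants below $3$ for a prescribed number of solutions were found in \cite{Burger}. The generalized Hausdorff dimension of $k^{-1}(3)$, and of its parts with finitely and infinitely many solutions, is studied in \cite{AEM}.

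\subsection{Statement of the results}
Let $\chi$ be the substitution $a\mapsto22$, $b\mapsto11$. For a word $s$ in $\{a,b\}$, let $\bar s$ be the word with $a$ and $b$ exchanged, and let $\chi(s)^+$ be $\chi(s)$ without its first digit. Put
$$
\xi_0(s)=[0;\chi(s)],\qquad \xi_1(s)=[0;\chi(\bar s)^+].
$$
It follows from known results that $Y_3$ consists of the numbers $\xi_0(s)$ and $\xi_1(s)$ with $s$ Sturmian, and that these numbers are pairwise distinct (Proposition \ref{Y3}). The \emph{slope} of $s$ is the frequency of the letter $a$.

Given an irrational $\theta\in(0,1)$, write
\begin{equation}\label{minus}
\frac1{1-\theta}=\beta_1-\cfrac1{\beta_2-\cfrac1{\beta_3-\cdots}},\qquad
d_0=0,\quad d_1=1,\quad d_{k+1}=\beta_kd_k-d_{k-1}.
\end{equation}
This is a bijection between such $\theta$ and the sequences of integers $\beta_k\ge2$ that are not eventually equal to $2$. A sequence $(c_k)_{k\ge1}$ in $\NN$ is \emph{greedy} if
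$$
S_k:=c_1d_1+\dots+c_kd_k<d_{k+1}\qquad\text{for all }k.
$$
Our first result lists every solution for every element of $Y_3$.

\begin{Thm}\label{digits}
For each irrational $\theta\in(0,1)$ there is an explicit bijection $s\mapsto(c_k)$ from the Sturmian words of slope $\theta$ onto the greedy sequences, with the following property. For $x=\xi_0(s)$ and for $x=\xi_1(s)$, the solutions of \eqref{ineq} are exactly the convergents
$$
\frac{p_{2S_k-1}}{q_{2S_k-1}}\qquad\text{with }c_k\ne0.
$$
In particular, $x\in Y_3(n)$ if and only if $(c_k)$ has exactly $n$ non-zero terms.
\end{Thm}

\begin{Rmk}\label{everyslope}
Every slope gives two elements of $Y_3(0)$, a countable infinity of elements of $Y_3(n)$ for each $0<n<\infty$, and a continuum of elements of $Y_3(\infty)$. Indeed, by \eqref{Delta} below, any sequence of zeros and ones supported on the infinite set $\{k\mid\beta_k\ge3\}$ is greedy.
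\end{Rmk}

Our main result determines where the solutions can lie. Throughout the paper,
$$\sigma=1+\sqrt2.$$

\begin{Thm}\label{main}
There is an absolute constant $C$ such that the following holds for every $n\in\NN\cup\{\infty\}$.
\begin{enumerate}
\item If $x\in Y_3(n)$, then $\log 2Q_j(x)\ge C^{-1}\sigma^{j-i}\log 2Q_i(x)$ whenever $i<j$.
\item Conversely, let $T_1,T_2,\dots$ be $n$ real numbers with $T_1\ge1$ and $T_{j+1}\ge\sigma T_j$. Then the set
$$
\{x\in Y_3(n)\mid C^{-1}T_j\le\log2Q_j(x)\le CT_j\text{ for all }j\}
$$
is not empty. It has the cardinality of the continuum, unless $n=\infty$ and $T_j=O(\sigma^j)$.
\item The set of $x\in Y_3(\infty)$ with $\log2Q_j(x)=O(\sigma^j)$ is countable. It consists of the numbers for which, from some index on, $c_k=1$ and $\beta_k$ alternates between $2$ and $4$.
\end{enumerate}
\end{Thm}

Forgetting the positions in (2) gives the main theorem of \cite{CEM1}. Parts (1) and (3) show that the ratio $\sigma$ cannot be lowered and that the exception cannot be removed. In terms of counting functions the result reads as follows.

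\begin{Cor}\label{counting}
Let $f:[3,\infty)\to\RR$ be non-decreasing. There is $x\in Y_3$ with $N(x,Q)=f(Q)+O(1)$ if and only if
$$
f(Q')-f(Q)\le\frac{\log\log Q'-\log\log Q}{\log(1+\sqrt2)}+O(1)\qquad(Q'\ge Q\ge3).
$$
In that case there is a continuum of such $x$, except when $f(Q)=\frac{\log\log Q}{\log(1+\sqrt2)}+O(1)$, where there are countably many.
\end{Cor}

In the larger set $X_3(\infty)$ the solutions can be much denser.

\begin{Thm}\label{Xinf}
If $x\in X_3(\infty)$, then $Q_{j+2}(x)/Q_j(x)\to\infty$. Conversely, if $T_j>0$ and $T_{j+1}/T_j\to\infty$, there is a continuum of $x\in X_3(\infty)$ with $Q_j(x)\asymp T_j$.
\end{Thm}

\begin{Rmk}
Replacing every other $Q_j(x)$ by the geometric mean of its neighbours changes the counting function by at most $1$. So, up to a bounded error, the functions $N(x,\cdot)$ with $x\in X_3(\infty)$ are exactly the counting functions of the sequences with $T_{j+1}/T_j\to\infty$.
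\end{Rmk}

Lastly we measure the sets $Y_3(n)$. Let $\cP_d$ be the packing measure with gauge $(\log\frac1r)^{-d}$. For a Sturmian word $s$ of slope $\theta$, the limit $\ell(\theta)=\lim_n\frac2n\log q_{2n}(\xi_0(s))$ exists, depends only on $\theta$, and lies in $[1,4]$ (Lemma \ref{levy}). Zagier \cite{Zagier} proved that the number of solutions of $u^2+v^2+w^2=3uvw$ in integers $1\le u\le v\le w\le R$ is asymptotic to $C_Z(\log R)^2$, where $C_Z=0.180717\ldots$

\begin{Thm}\label{measure}
\leavevmode
\begin{enumerate}
\item $\cP_2(Y_3(0))=2\int_0^1\ell(\theta)^{-2}d\theta=\frac{\pi^2}6C_Z=0.2972\ldots$ For $0<n<\infty$, the measure $\cP_2$ is infinite and sigma-finite on $Y_3(n)$.
\item $\cP_3(Y_3(\infty))=2\int_0^1\ell(\theta)^{-3}d\theta$, which is positive and finite.
\item For $\cP_3$-almost every $x\in Y_3(\infty)$ we have $N(x,Q)\sim\frac{6\log2}{\pi^2}\log\log Q$.
\end{enumerate}
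\end{Thm}

\begin{Rmk}
The exponent $2$ is known for closely related sets parametrized by a slope. Bonahon and Zhu \cite{BZ} showed that the space of geodesic laminations on a punctured torus has dimension $2$, and zero $2$-dimensional Hausdorff measure, for a logarithmic metric. Logarithmic Hausdorff measures of parameter sets of contracted rotations are studied in \cite{JO,LogH}.
\end{Rmk}

Section \ref{sec2} collects what we need about continued fractions and Sturmian words. Section \ref{sec3} proves Theorems \ref{digits}, \ref{main} and \ref{Xinf} and Corollary \ref{counting}. Section \ref{sec4} proves Theorem \ref{measure}, and Section \ref{sec5} lists some problems that remain open.

\section{Preliminaries}\label{sec2}

\subsection{Cuts}
We borrow the vocabulary of \cite{CEM1}. A position $i$ is a \emph{cut}, and its \emph{value} is $\lambda_i(x)$. The cut is \emph{bad} if the value exceeds $3$, and \emph{good} otherwise. By Legendre's theorem every solution of \eqref{ineq} is a convergent. So by \eqref{perron} the solutions are the fractions $p_{i-1}/q_{i-1}$ for which the cut $i$ is bad.

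For a word $E=e_1e_2\dots$ of positive integers, $E^T$ is its reversal and $[E]=[e_1;e_2,\dots]$. A finite word is regarded as followed by the symbol $\infty$. If $F=f_1f_2\dots$ is infinite and first differs from $E$ at the index $i$, then
\begin{equation}\label{order}
[E]-[F]\text{ has the sign of }(-1)^{i-1}(e_i-f_i).
\end{equation}
The following lemma is classical; compare \cite{Bom}.

\begin{Lemma}\label{cuts}
In an infinite or bi-infinite word in $\{1,2\}$, a cut of value at least $3$ is a digit $2$ adjacent to a digit $1$. If $\lambda$ is the value at the underlined digit, then $\lambda-3$ has the sign of
$$
[E]-[F]\ \text{ in }\ E^T2\,\underline2\,11F,\qquad\qquad
[F]-[E]\ \text{ in }\ E^T11\,\underline2\,2F.
$$
\end{Lemma}

\begin{proof}
The value at a digit $1$ is less than $2+1$. The value at a digit $2$ with no neighbour equal to $1$ is less than $\frac52+\frac12$. Since $[0;2,z]+[0;1,1,z]=1$, we have $\lambda-3=[0;2,E]-[0;2,F]$ in the first word and $\lambda-3=[0;2,F]-[0;2,E]$ in the second. Finally, $[0;2,z]$ increases with $z$.
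\end{proof}

\subsection{Sturmian words}
A word in $\{a,b\}$ is \emph{balanced} if the numbers of letters $a$ in any two factors of equal length differ by at most $1$. An infinite word $s=s_1s_2\dots$ is \emph{Sturmian} if it is balanced and not eventually periodic. We write $s|_i$ for the prefix of length $i$, and $A_i$ for the number of letters $a$ in it.

For $\theta\in[0,1]$ and $\rho\in\RR$, the words $s_{\theta,\rho}$ and $s'_{\theta,\rho}$ are defined respectively by
$$
A_i=\lfloor\rho+i\theta\rfloor-\lfloor\rho\rfloor\qquad\text{and}\qquad A_i=\lceil\rho+i\theta\rceil-\lceil\rho\rceil .
$$
The same formulas extend them to balanced bi-infinite words. By the theorem of Morse and Hedlund \cite[Chapter 2]{Lothaire}, the Sturmian words are exactly the words $s_{\theta,\rho}$ and $s'_{\theta,\rho}$ with $\theta$ irrational. Those of a given slope form a compact set.

For a Sturmian word, let $y_i$ be the representative of $\rho+i\theta$ modulo $1$, taken in $[0,1)$ for $s_{\theta,\rho}$ and in $(0,1]$ for $s'_{\theta,\rho}$. Then $\inf_{i\geq 0} y_i=0$, and for $i\ne j$
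\begin{equation}\label{y}
y_i-y_j=(i-j)\theta-(A_i-A_j),\qquad 0<|y_i-y_j|<1.
\end{equation}

We use Markov's theory in the following form \cite{Bom,Reu}.

\begin{Thm}\label{balanced}
A bi-infinite sequence has Markov value at most $3$ if and only if it is, up to a shift, the image under $\chi$ of a balanced bi-infinite word.
\end{Thm}

\begin{Prop}\label{Y3}
The maps $\xi_0$ and $\xi_1$ are injective on the set of Sturmian words, and $Y_3$ is the disjoint union of their images.
\end{Prop}

\begin{proof}
By Theorem \ref{balanced}, each $x\in Y_3$ is $\xi_0(s)$ or $\xi_1(s)$ for a balanced $s$. The Lagrange value of a quadratic irrational is the difference of two conjugate quadratic irrationals, so it is not $3$. Hence $s$ is Sturmian.

Conversely, let $s$ be Sturmian and $x=\xi_\iota(s)$. The digits of $x$ extend to a sequence $\underline x$ with $m(\underline x)\le3$. As $x$ is not quadratic, Markov's theorem gives $3\le k(x)\le m(\underline x)\le3$. So $x\in Y_3$. The parity of the length of the first run of equal digits of $x$ determines $\iota$, and then the digits determine $s$.
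\end{proof}

\subsection{Approximation of the slope from above}
The numbers $d_k$ in \eqref{minus} are strictly increasing. We recall their approximation property. Braces denote the fractional part.

\begin{Lemma}\label{best}
The minimum of $\{-e\theta\}$ over $1\le e<d_{k+1}$ is attained at $e=d_k$.
\end{Lemma}

\begin{proof}
Put $\varepsilon_0=1$, $\varepsilon_1=1-\theta$ and $\varepsilon_{k+1}=\beta_k\varepsilon_k-\varepsilon_{k-1}$. Then $\beta_k=\lceil\varepsilon_{k-1}/\varepsilon_k\rceil$, so $0<\varepsilon_{k+1}<\varepsilon_k$. By induction, $(d_k,\varepsilon_k)$ and $(d_{k+1},\varepsilon_{k+1})$ form a basis of the lattice $\{(e,p-e\theta)\mid e,p\in\ZZ\}$. In particular $\varepsilon_k=\{-d_k\theta\}$ for $k\ge1$.

Let $(u,v)$ be the coordinates of $(e,\{-e\theta\})$ in this basis. If $v\ge1$, then $(u+v-1)d_k\le e-d_{k+1}<0$, and so $\{-e\theta\}<(u+v)\varepsilon_k\le0$, which is absurd. Thus $v\le0$. Now $0<e\le(u+v)d_k$, and therefore $\{-e\theta\}\ge(u+v)\varepsilon_k\ge\varepsilon_k$.
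\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

It was observed in \cite{CEM1} that a good cut can turn bad when the left half of a sequence is removed, and that parity and palindromes govern this change. We begin by making that observation an exact criterion. We then read the criterion on the orbit $(y_i)$: a bad cut is a record minimum at a time $m$ that is still unbeaten at time $2m$. The records are computed by the greedy algorithm, and this gives Theorem \ref{digits}. Describing Sturmian words by Ostrowski digits is a classical idea (see \cite{BHZ}), and negative continued fractions are used for inhomogeneous approximation in \cite{Pinner}.

For Theorem \ref{main} we find a quantity comparable to $d_{k+1}$ that never decreases and gains a factor of at least $\sigma$ at each non-zero digit. The cases of equality give both the construction and the exceptional numbers.

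\subsection{Location of the bad cuts}
For a Sturmian word $s$, let $M(s)$ be the set of $m\ge1$ such that $s|_{2m}$ has the form $w^Tab\,w$.

\begin{Lemma}\label{prefix}
The bad cuts of $\xi_0(s)$, and also those of $\xi_1(s)$, are the positions $2m$ with $m\in M(s)$.
\end{Lemma}

\begin{proof}
Let $t$ be Sturmian, and consider the words $\chi(t)$ and $\chi(t)^+$. By Lemma \ref{cuts} there is one cut to examine for each factorization $t=w^Tab\,t'$ or $t=w^Tba\,t'$. In the notation of that lemma, $F=\chi(t')$. For $\chi(t)$ we have $E=\chi(w)$. For $\chi(t)^+$ and $w$ non-empty, $E$ is $\chi(w)$ without its last digit.

Suppose that $w$ is not a prefix of $t'$, and let $u$ be their longest common prefix. In the case $ab$, if $w=ua\cdots$ and $t'=ub\cdots$, then $t$ contains $au^Ta$ and $bub$, which contradicts balance. So $w=ub\cdots$ and $t'=ua\cdots$. By \eqref{order} we get $[E]<[F]$, and the cut is good. In the case $ba$ the same argument gives $[E]>[F]$, and the cut is again good.

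Suppose that $w$ is a prefix of $t'$. Then $E$ first differs from $F$ at its final symbol $\infty$. For $\chi(t)$ this is at the odd index $2|w|+1$, so $[E]>[F]$, and the cut is bad exactly in the case $ab$. For $\chi(t)^+$ it is at the even index $2|w|$, so the cut is bad exactly in the case $ba$. The last statement also holds when $w$ is empty, since $[2;1,1,\dots]<3<[2;2,\dots]+[0;1]$.

In both words the bad cut is at position $2(|w|+1)$. Take $t=s$ for $\xi_0$ and $t=\bar s$ for $\xi_1$.
\end{proof}

\begin{Lemma}\label{minimum}
An integer $m\ge1$ lies in $M(s)$ if and only if $y_m=\min_{0\le i\le2m}y_i$.
\end{Lemma}

\begin{proof}
The word $s|_{2m}$ has the form $w^Tab\,w$ if and only if
\begin{equation}\label{second}
(A_m-A_{m-i})-(A_{m+i}-A_m)=1
\end{equation}
for $1\le i\le m$. By \eqref{y}, the integer on the left is $(y_{m-i}-y_m)+(y_{m+i}-y_m)$, a sum of two non-zero numbers in $(-1,1)$. It equals $1$ if and only if both are positive.
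\end{proof}

\subsection{Proof of Theorem \ref{digits}}
Call $m\ge0$ a \emph{record} if $y_m<y_i$ for all $0\le i<m$. For a record $m$, \eqref{y} gives
\begin{equation}\label{back}
y_{m-e}=y_m+\{-e\theta\}\qquad(0\le e\le m).
\end{equation}
Together with Lemma \ref{best}, this shows that
\begin{equation}\label{previous}
\text{the record preceding a record $m\in[d_k,d_{k+1})$, $k\geq1$, is $m-d_k$.}
\end{equation}

For $k\ge0$, let $S_k$ be the last record smaller than $d_{k+1}$, so that $S_0=0$. By \eqref{previous}, $S_{k-1}$ is the remainder of $S_k$ modulo $d_k$. Define $c_k$ by $S_k=c_kd_k+S_{k-1}$. The sequence $(c_k)$ is greedy, and $c_k\ne0$ if and only if $S_k\ge d_k$.

By Lemma \ref{minimum}, $M(s)$ is the set of records $m\ge1$ with no record in $(m,2m]$. Let $m\in[d_k,d_{k+1})$ be a record. If $m\ne S_k$, the next record lies in the same interval, so it is $m+d_k\le2m$. If $m=S_k$, the next record, if there is one, is $m+d_l$ with $l>k$, and this exceeds $2m$. Hence
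$$
M(s)=\{S_k\mid c_k\ne0\},
$$
and Lemma \ref{prefix} gives the list of solutions.

We check that $s\mapsto(c_k)$ is injective. If $S_k$ is eventually equal to $m$, then $y_m=\inf y_i=0$, so
\begin{equation}\label{finite}
s=s_{\theta,-m\theta}.
\end{equation}
Otherwise $S_k\to\infty$. By \eqref{back} and \eqref{y}, the prefix of $s$ of length $S_k$ is determined by $\theta$ and $S_k$, so $s$ is determined in this case too.

For surjectivity, note that $s_{\theta,-m\theta}$ has $S_k=m$ for large $k$, and that the earlier $S_k$ are obtained by taking remainders. So every greedy sequence of finite support is attained. By \eqref{y}, each $c_k$ depends only on $\theta$ and a finite prefix of $s$. The map is therefore continuous, and its image is compact. Every greedy sequence is the limit of its truncations, so it is attained. \qed

\subsection{The lower bound for the growth}
Fix $\theta$ and a sequence $(c_k)$ in $\NN$. Put $\Delta_k=d_{k+1}-d_k-S_k$. Then
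\begin{equation}\label{Delta}
\Delta_0=1,\qquad\Delta_k=\Delta_{k-1}+(\beta_k-2-c_k)d_k,
\end{equation}
and $(c_k)$ is greedy if and only if $\Delta_k>-d_k$ for all $k$. Assume that it is greedy. Let $\tau_k=0$ if $\Delta_k>0$, and $\tau_k=1$ otherwise. Since $-d_k<\Delta_{k-1}\le d_k$, we have $\lceil\Delta_{k-1}/d_k\rceil=1-\tau_{k-1}$. Also $\lceil\Delta_k/d_k\rceil\ge1-\tau_k$. So \eqref{Delta} gives
\begin{equation}\label{constraint}
\beta_k\ge2+c_k+\tau_{k-1}-\tau_k.
\end{equation}
Put $\nu_k=\min(c_k,1)$ and $n_k=\nu_1+\dots+\nu_k$. By \eqref{constraint}, the integer
$$
\gamma_k=\beta_k-2-\nu_k-\tau_{k-1}+\tau_k
$$
is non-negative. Define
$$
V_k=\begin{cases}d_{k+1}-(2-\sqrt2)\,d_k&\text{if }\tau_k=0,\\ \sqrt2\,d_{k+1}-(\sqrt2-1)\,d_k&\text{if }\tau_k=1.\end{cases}
$$
Then $V_0=1$ and
\begin{equation}\label{Vd}
\sigma^{-1}d_{k+1}\le V_k\le\sqrt2\,d_{k+1}.
\end{equation}

\begin{Lemma}\label{lyap}
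For $k\ge1$ we have $V_k=\sigma^{\nu_k}V_{k-1}+2^{\tau_k/2}\gamma_kd_k+R_k$, where $R_k$ is given by the table
$$
\begin{array}{c|c|c}
(\tau_{k-1},\tau_k)&c_k\ne0&c_k=0\\\hline
(0,0)&(\sqrt2-1)\,d_{k-1}&(\sqrt2-1)(d_k-d_{k-1})\\
(0,1)&0&\text{does not occur}\\
(1,0)&0&d_k-(2-\sqrt2)\,d_{k-1}\\
(1,1)&(\sqrt2-1)(d_k-d_{k-1})&d_k-d_{k-1}
\end{array}
$$
In particular, the sequence $W_k=\sigma^{-n_k}V_k$ is non-decreasing.
\end{Lemma}

\begin{proof}
If $c_k=0$, then $\Delta_k\ge\Delta_{k-1}$, which excludes the pair $(0,1)$. Put $e=\nu_k+\tau_{k-1}$. Substituting $d_{k+1}=(2+e-\tau_k+\gamma_k)d_k-d_{k-1}$, we find
$$
V_k-2^{\tau_k/2}\gamma_kd_k=\begin{cases}(e+\sqrt2)\,d_k-d_{k-1}&\text{if }\tau_k=0,\\(1+e\sqrt2)\,d_k-\sqrt2\,d_{k-1}&\text{if }\tau_k=1.\end{cases}
$$
Subtracting $V_{k-1}$ gives the last column. For the middle column subtract $\sigma V_{k-1}$, which equals $(1+\sqrt2)d_k-\sqrt2d_{k-1}$ if $\tau_{k-1}=0$, and $(2+\sqrt2)d_k-d_{k-1}$ if $\tau_{k-1}=1$.
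\end{proof}

Let $k_1<k_2<\cdots$ be the indices with $c_k\ne0$, and put $m_j=S_{k_j}$. By Theorem \ref{digits}, $Q_j(x)=q_{2m_j-1}$. The partial quotients of $x$ are $1$ or $2$, so $2^{m-1}\le q_{2m-1}\le3^{2m}$. Hence, with absolute constants,
\begin{equation}\label{Qm}
\log2Q_j(x)\asymp m_j,\qquad d_{k_j}\le m_j<d_{k_j+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $i<j$, Lemma \ref{lyap}, \eqref{Vd} and \eqref{Qm} give
$$
\sqrt2\,m_j\ge V_{k_j-1}\ge\sigma^{j-1-i}V_{k_i}\ge\sigma^{j-2-i}m_i.\qedhere
$$
\end{proof}

\subsection{The extremal numbers}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $m_j=O(\sigma^j)$. The non-decreasing sequence $W_k$ is bounded along $k=k_j-1$, so it converges. Consequently
\begin{equation}\label{tight}
d_{k+1}\asymp\sigma^{n_k}\qquad\text{and}\qquad2^{\tau_k/2}\gamma_kd_k+R_k=o(d_k),
\end{equation}
with constants that may now depend on $x$. In particular $d_{k-1}\gg d_k$ for $k\ge2$.

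We claim that $d_k-d_{k-1}\gg d_k$ as well. Let $l$ be the largest index less than $k$ with $\beta_l\ge3$, or $l=0$ if there is none. Then $d_{l+1}\ge2d_l$, and $\beta_i=2$ for $l<i<k$. So
$$d_k-d_{k-1}=d_{l+1}-d_l\ge d_{l+1}/2.$$
Summing \eqref{constraint} over $l<i<k$ gives $n_{k-1}-n_l\le1$. Thus $d_{l+1}\gg d_k$ by \eqref{tight}, and the claim follows.

Apart from its two zeros, every entry of the table in Lemma \ref{lyap} is therefore $\gg d_k$ for $k\geq2$. By \eqref{tight}, for large $k$ we have $c_k\ne0$, $\tau_k\ne\tau_{k-1}$ and $\gamma_k=0$. So $\beta_k$ alternates between $2$ and $4$, and \eqref{constraint} forces $c_k=1$. There are only countably many such pairs of sequences.

Conversely, for such a pair $n_k=k+O(1)$. Two steps of the recurrence for $d_k$ are eventually given by a matrix of trace $6$ and determinant $1$, whose eigenvalues are $\sigma^{\pm2}$. Hence $d_k=O(\sigma^k)$ and $m_j=O(\sigma^j)$.
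\end{proof}

\subsection{Numbers with prescribed solutions}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Given $n$ positive integers $c_1,c_2,\dots$, put
$$
\beta_k=c_k+1\quad(k\text{ odd}),\qquad\beta_k=c_k+3\quad(k\text{ even}).
$$
If $n$ is finite, then for $k>n$ put $c_k=0$ and choose $\beta_k\ge3$ arbitrarily.

For $k\le n$, \eqref{Delta} reads $\Delta_k=\Delta_{k-1}+(-1)^kd_k$. By induction, $-d_k<\Delta_k\le0$ for odd $k$, and $0<\Delta_k\le d_{k+1}$ for even $k$. So $(c_k)$ is greedy, and by Theorem \ref{digits} it defines an element $x=\xi_0(s)$ of $Y_3(n)$. Different choices give different $x$. For $k\le n$, the $\tau_k$ alternate and $\gamma_k=c_k-1$. Lemma \ref{lyap} and \eqref{Vd} then give
$$
W_k=W_{k-1}\big(1+(c_k-1)\kappa_k\big),\qquad\kappa_k=\frac{2^{\tau_k/2}d_k}{\sigma V_{k-1}}\in(0,\sqrt2\,].
$$
The number $\kappa_k$ depends only on $c_1,\dots,c_{k-1}$.

The sequence $U_k=\sigma^{1-k}T_k$ is non-decreasing, and $U_1\ge1=W_0$. We choose the $c_k$ one at a time. Let $c_k^*\ge1$ be the largest value of $c_k$ for which $W_k\le U_k$. Take $c_k=c_k^*$ or, if $c_k^*\ge2$, either of $c_k^*$ and $c_k^*-1$. Then
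$$
W_k\le U_k<W_{k-1}\big(1+(c_k+1)\kappa_k\big)\le(1+2\sqrt2)W_k.
$$
Thus $d_{k+1}\asymp V_k\asymp T_k$. Moreover $d_{k+1}>S_k\ge c_kd_k\ge\frac14\beta_kd_k\ge\frac14d_{k+1}$. By \eqref{Qm}, $\log2Q_k(x)\asymp T_k$ with absolute constants.

If $n$ is finite, the free choice of $\beta_k$ for $k>n$ gives a continuum of numbers. If $n=\infty$ and $U_k$ is unbounded, then $W_k\to\infty$ whatever choices are made. So along every sequence of choices $c_k^*\ge2$ infinitely often, and we again obtain a continuum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{counting}]
Use the variable $u=\log_\sigma\log Q>0$ and write $F(u)=f(Q)$. The condition becomes
\begin{equation}\label{Lip}
F(u')-F(u)\le u'-u+O(1)\qquad(u'\ge u).
\end{equation}
For $x\in Y_3$ put $u_j=\log_\sigma\log2Q_j(x)$. By Theorem \ref{main}(1), $u_j-u_i\ge j-i-O(1)$ for $i<j$. An interval of length $l$ therefore contains at most $l+O(1)$ of the $u_j$, so \eqref{Lip} is necessary.

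Assume \eqref{Lip}. If $F$ is bounded, any $x\in Y_3(0)$ will do. Otherwise let $v_j=\inf\{u\mid F(u)\ge j\}$ for $j\ge1$. By \eqref{Lip}, $F(v_j)=j+O(1)$ and $v_j-v_i\ge j-i-O(1)$ for $i<j$. Hence $t_j=\max_{i\le j}(v_i+j-i)$ satisfies $t_j=v_j+O(1)$ and $t_{j+1}\ge t_j+1$. Theorem \ref{main}(2) with $T_j=\sigma^{t_j}$ gives numbers $x$ with $u_j=v_j+O(1)$, and for these $N(x,Q)=F(u)+O(1)$.

We get a continuum unless $v_j=j+O(1)$, that is, unless $F(u)=u+O(1)$. In that case every $x$ with $N(x,Q)=F(u)+O(1)$ has $u_j=j+O(1)$, and Theorem \ref{main}(3) applies.
\end{proof}

\subsection{The set $X_3(\infty)$}

\begin{proof}[Proof of Theorem \ref{Xinf}]
Let $x\in X_3(\infty)$, and suppose that $Q_{j+2}(x)/Q_j(x)$ is bounded along a subsequence. Then there are, arbitrarily far out, three bad cuts within a bounded distance of each other. The partial quotients are bounded, so we may recentre at these cuts and pass to a limit. Since $k(x)=3$, the limit is a bi-infinite sequence of Markov value $3$ with three cuts of value exactly $3$.

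By Theorem \ref{balanced}, this sequence is the image under $\chi$ of a balanced word. By Lemma \ref{cuts}, each of the three cuts comes from a factorization $t^Tab\,t$ or $t^Tba\,t$ of that word. Two of them are of the same type, say with centres $m$ and $m+D$. Apply \eqref{second} with $i=D$ at both centres, exchanging the letters if the type is $ba$. It shows that the numbers of letters $a$ at the positions $(m-D,m]$ and $(m+D,m+2D]$ differ by $2$. This contradicts balance.

For the converse we use the classical examples with long runs of ones. Let $x=\xi_0(b^{l_1}ab^{l_2}a\cdots)$, where $l_j\ge2$ and $l_j\equiv2j\pmod4$. By Lemma \ref{cuts} and \eqref{order}, the cut at the first digit of the $j$-th letter $a$ is bad if and only if $l_{j+1}<l_j$. The cut at its second digit is bad if and only if $l_{j+1}>l_j$. So each letter $a$ gives exactly one solution, and $Q_j(x)\asymp K_j$, where $K_j$ is the denominator of $[0;\chi(b^{l_1}a\cdots b^{l_j}a)]$.

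Choose each $l_j$ in turn to be either of the two smallest allowed values for which $K_j\ge T_j$. This gives a continuum of numbers. Adding $4$ to $l_j$ multiplies $K_j$ by a bounded factor, so $T_j\le K_j\ll\max(T_j,K_{j-1})$. As $T_j/T_{j-1}\to\infty$, it follows that $K_j\asymp T_j$ and $l_j\to\infty$. The values of the cuts in the letters $a$ then tend to $3$, so $k(x)=3$.
\end{proof}

\section{Proof of Theorem \ref{measure}}\label{sec4}

Let $h_d(r)=(\log\frac1r)^{-d}$. The packing premeasure of $E\subset\RR$ is the limit, as $\delta\to0$, of the supremum of $\sum h_d(r_i)$ over disjoint intervals $[x_i-r_i,x_i+r_i]$ with $x_i\in E$ and $r_i<\delta$. The measure $\cP_d(E)$ is the infimum of the sums of the premeasures over countable covers of $E$. Since $h_d(Kr)/h_d(r)\to1$ for each $K>0$, bi-Lipschitz maps preserve $\cP_d$.

Let $\Omega_2=\{s_{\theta,0}\mid\theta\notin\QQ\}$, and let $\Omega_3$ be the set of all Sturmian words. Let $\mu_2$ and $\mu_3$ be the images of Lebesgue measure on $[0,1]$ and $[0,1]^2$ under $\theta\mapsto s_{\theta,0}$ and $(\theta,\rho)\mapsto s_{\theta,\rho}$. We write $\mu_d[w]$ for the measure of the set of words beginning with $w$. The plan is to compute the lower densities of the images of these measures under $\xi_0$ and $\xi_1$.

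\subsection{Cylinders}
Put $\Phi_d(s)=\liminf_nn^d\mu_d[s|_n]$. The description of cylinders by Farey intervals and by polygons, used below, is standard \cite{BP}.

\begin{Lemma}\label{Phi}
For $d=2,3$ we have $\Phi_d\ge1$ on $\Omega_d$, with equality $\mu_d$-almost everywhere.
\end{Lemma}

\begin{proof}
\emph{The case $d=2$.} The slopes that give the prefix $s_{\theta,0}|_n$ fill the interval between the two consecutive Farey fractions of order $n$ around $\theta$. If their denominators are $q$ and $q'$, its length is $1/(qq')\ge n^{-2}$. If $r_j$ are the denominators of the convergents of $\theta$ and $n=r_j+r_{j-1}$, these two denominators are $r_j$ and $n$. Hence $\Phi_2=1$ whenever $\theta$ has unbounded partial quotients, which is true for almost every $\theta$.

\emph{The lower bound for $d=3$.} Let $w$ be a prefix of length $n\ge2$ of a Sturmian word. Then $\mu_3[w]$ is the area of
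$$
P_w=\{(\theta,\rho)\mid0\le\theta\le1,\ \ 0\le\rho+k\theta-A_k<1\text{ for }0\le k\le n\}.
$$
The section of $P_w$ above $\theta$ has length $\max(0,G(\theta))$, where
$$G(\theta)=1-\max_k(k\theta-A_k)+\min_k(k\theta-A_k).$$
The function $G$ is concave and piecewise affine, and it is positive somewhere by \eqref{y}. Its zeros and break points are fractions with denominator at most $n$. So its maximum on $[0,1]$ is attained at such a fraction $p/q$, and is at least $1/q$. Moreover $G\ge0$ as far as the neighbouring Farey fractions, which are at distance at least $1/(qn)$. The area is thus at least $1/(q^2n)$ if $q\ge2$, and at least $1/(2n)$ if $q=1$. In both cases it is at least $n^{-3}$.

\emph{The upper bound for $d=3$.} Fix $0<\varepsilon<\frac12$. Almost every $\theta$ has infinitely many pairs of consecutive partial quotients above any given bound. So it has infinitely many convergents $p/q$ with $|\theta-p/q|\le1/(8q^2)$ whose preceding denominator satisfies $q'\le\varepsilon q/4$. Fix one with $q$ large, and let $n=\lfloor(1+\varepsilon)q\rfloor$.

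For an integer $i\in[\varepsilon q/4,3\varepsilon q/4]$, choose $0\le j<q$ with $j+ip\equiv0\pmod q$. Since $pq'\equiv\pm1$, one of the numbers $i'=i\pm q'\in[0,\varepsilon q]$ satisfies $j+i'p\equiv-1\pmod q$. Let $w=s_{p/q,j/q}|_n$. For $(p/q+u,\,j/q+v)\in P_w$ put $z(t)=qv+tq^2u$. The inequalities defining $P_w$ for $k=i,\,i+q,\,i',\,i'+q$ give
$$
z(i/q)\ge0,\qquad z(1+i/q)\ge0,\qquad z(i'/q)<1,\qquad z(1+i'/q)<1.
$$
Hence the slope of $z$ is at most $2$ in absolute value, and $z(0),z(1)\in[-2\varepsilon,1+2\varepsilon]$. The map $(u,v)\mapsto(z(0),z(1))$ multiplies areas by $q^3$. Therefore
$$n^3\mu_3[w]\le K_\varepsilon:=(1+\varepsilon)^3(1+4\varepsilon)^2.$$

If $q\rho-j\in[\frac14,\frac34]$, then $0<\rho+k\theta-(j+kp)/q<1/q$ for $0\le k\le n$, so $s_{\theta,\rho}$ begins with $w$. As $i$ varies, these $\rho$ fill a set of measure at least $\varepsilon/8$. This happens for infinitely many $q$, so the set $\{\rho\in\RR/\ZZ\mid\Phi_3(s_{\theta,\rho})\le K_\varepsilon\}$ has positive measure.

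The measure $\mu_3$ is invariant under the shift, so adding a letter in front of $w$ does not increase $\mu_3[w]$. The set above is therefore mapped into itself by $\rho\mapsto\rho-\theta$, and by ergodicity it has full measure. Let $\varepsilon\to0$.
\end{proof}

\subsection{Distances}
Let $L(w)$ be twice the logarithm of the denominator of $[0;\chi(w)]$. The usual estimates for continued fractions with digits $1$ and $2$ give $|w|\le L(w)\le4|w|$ and $L(ww')=L(w)+L(w')+O(1)$. They also show that if $w$ is the longest common prefix of $s$ and $t$, then
\begin{equation}\label{dist}
\log\frac1{|\xi_0(s)-\xi_0(t)|}=L(w)+O(1),\qquad\log\frac1{|\xi_1(s)-\xi_1(t)|}=L(\bar w)+O(1).
\end{equation}
The function $\ell$ is a form of the stable norm of \cite{MR} and of the L\'evy constant of \cite{BKL}. We prove the one property of it that we need.

\begin{Lemma}\label{levy}
There is a continuous $\ell:[0,1]\to[1,4]$ such that $L(s_{\theta_j,\rho_j}|_{n_j})/n_j\to\ell(\theta)$ whenever $n_j\to\infty$ and $\theta_j\to\theta\notin\QQ$. In particular, $L(s|_n)/n\to\ell(\theta)$ for every Sturmian word $s$ of slope $\theta$.
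\end{Lemma}

\begin{proof}
Put $L_k(\theta,\rho)=L(s_{\theta,\rho}|_k)$ and $\ell_k(\theta)=\frac1k\int_0^1L_k(\theta,\rho)\,d\rho$. The function $\ell_k$ is continuous, and $k\ell_k$ is additive in $k$ up to $O(1)$. So $\ell_k=\ell+O(1/k)$ for a continuous function $\ell$. Cutting a word into blocks of length $k$ in the $k$ possible ways and averaging, we get
$$
\frac1nL_n(\theta',\rho)=\frac1{nk}\sum_{i=0}^{n-1}L_k(\theta',\rho+i\theta')+O\Big(\frac1k+\frac kn\Big).
$$
By Weyl's criterion, the points $(\theta_j,\rho_j+i\theta_j)$, $0\le i<n_j$, become equidistributed on the circle $\{\theta\}\times\RR/\ZZ$. The function $L_k$ is bounded, and continuous at all but finitely many points of this circle. So the main term tends to $\ell_k(\theta)$. Now let $k\to\infty$. The last assertion follows because each prefix of $s$ is a prefix of some $s_{\theta,\rho}$.
\end{proof}

\subsection{The packing measures}

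\begin{Prop}\label{formula}
For $d=2,3$ and every Borel set $B\subset\Omega_d$,
$$
\cP_d(\xi_0(B))=\int_B\ell(\theta)^{-d}\,d\mu_d,\qquad\cP_d(\xi_1(B))=\int_B\ell(1-\theta)^{-d}\,d\mu_d.
$$
\end{Prop}

\begin{proof}
We treat $\xi_0$; the proof for $\xi_1$ is the same. Let $\eta$ be the image of $\mu_d$ under $\xi_0$, and let $D(x)=\liminf_{r\to0}\eta([x-r,x+r])/h_d(r)$.

Take $x=\xi_0(s)$ with $s\in\Omega_d$ of slope $\theta$, and put $n^\pm=\lfloor(1\pm\varepsilon)\ell(\theta)^{-1}\log\frac1r\rfloor$. By \eqref{dist} and Lemma \ref{levy}, for small $r$,
$$
\mu_d[s|_{n^+}]\le\eta([x-r,x+r])\le\mu_d[s|_{n^-}].
$$
As $r\to0$, both $n^+$ and $n^-$ run through all large integers. Hence $D(x)=\ell(\theta)^d\Phi_d(s)$.

We now use the density argument of Taylor and Tricot \cite{TT}. Let $E$ be a Borel set and $t>0$. Suppose that $D>t$ on $E$, and let $O\supset E$ be open. Then $E$ is an increasing union of sets on each of which, for all $r$ below a fixed bound, $[x-r,x+r]$ lies in $O$ and has measure at least $th_d(r)$. These sets have premeasure at most $\eta(O)/t$. So $\cP_d(E)\le\eta(E)/t$.

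Suppose instead that $D<t$ on $E$. By Vitali's covering theorem for $\eta$, any $E'\subset E$ is covered up to a null set by disjoint, arbitrarily short intervals centred in $E'$, each of measure less than $th_d(r)$. The premeasure of $E'$ is thus at least $1/t$ times its outer $\eta$-measure. So $\cP_d(E)\ge\eta(E)/t$.

By Lemma \ref{Phi}, the set where $\Phi_d\ne1$ is $\mu_d$-null and has $D\ge1$, so its image is $\cP_d$-null. Divide the rest of $B$ into Borel pieces on which $\ell$ is almost constant, and apply the two inequalities to each piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}(1) and (2)]
By Theorem \ref{digits} and \eqref{finite}, the words with finitely many solutions are the $s_{\theta,-m\theta}$ with $m\in\NN$, and those with no solution form $\Omega_2$. The former make up a $\mu_3$-null set. So Propositions \ref{Y3} and \ref{formula} give both integral formulas.

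Let $0<n<\infty$. Let $E_m$ be the Borel set of irrational $\theta$ for which $s_{\theta,-m\theta}$ gives $n$ solutions. We have $s_{\theta,-m\theta}=w\,s_{\theta,0}$, where $w$ takes finitely many values for each $m$. For fixed $w$, the map $\xi_\iota(s)\mapsto\xi_\iota(ws)$ is bi-Lipschitz by \eqref{dist}. Hence $Y_3(n)$ is a disjoint union, over $m$, of Borel sets of finite measure
$$\int_{E_m}\big(\ell(\theta)^{-2}+\ell(1-\theta)^{-2}\big)\,d\theta .$$
By Remark \ref{everyslope}, every irrational $\theta$ lies in infinitely many $E_m$. So the total measure is infinite.

It remains to identify the constant, which we do by counting lattice points as in \cite{MR}. Markov triples correspond bijectively to the fractions $p/q\in[0,1]$. The largest entry $m_{p/q}$ of the triple is one third of the trace of the product of the matrices $\left(\begin{smallmatrix}e&1\\1&0\end{smallmatrix}\right)$, where $e$ runs through the digits of $\chi(s_{p/q,0}|_q)$; see \cite{Aigner,Bom}. Thus $2\log m_{p/q}=L(s_{p/q,0}|_q)+O(1)$.

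As $T\to\infty$, the points $(p/q,\,q/T)$, each with mass $T^{-2}$, become distributed with density $\frac6{\pi^2}y\,d\theta\,dy$. The condition $2\log m_{p/q}\le T$ confines them to a bounded region. By Lemma \ref{levy}, at every point with $\theta\notin\QQ$, $y>0$ and $y\ell(\theta)\ne1$, this condition becomes $y\ell(\theta)<1$ in the limit. The number of triples with $2\log m_{p/q}\le T$ is therefore asymptotic to $\frac3{\pi^2}T^2\int_0^1\ell^{-2}$. By Zagier's theorem it is also asymptotic to $C_ZT^2/4$. Hence $2\int_0^1\ell^{-2}=\frac{\pi^2}6C_Z$.
\end{proof}

\subsection{The typical number of solutions}

\begin{proof}[Proof of Theorem \ref{measure}(3)]
By Proposition \ref{formula} and \eqref{Qm}, it is enough to show that for Lebesgue-almost every $(\theta,\rho)$,
\begin{equation}\label{typical}
\#\big(M(s_{\theta,\rho})\cap[1,R]\big)\sim\frac{6\log2}{\pi^2}\log R.
\end{equation}
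Let $\|\cdot\|$ be the distance to the nearest integer. By Lemma \ref{minimum}, $m\in M(s_{\theta,\rho})$ if and only if $\{\rho+m\theta\}<\min_{1\le i\le m}\|i\theta\|$.

Fix $\theta$, let $r_j$ be the denominators of its convergents, and put $\delta_j=\|r_j\theta\|$ for $j\ge1$. For $r_j\le m<r_{j+1}$ the condition says that $\rho$ lies in the arc $[-m\theta,-m\theta+\delta_j)$. For fixed $j$ these arcs are disjoint. Let $B_j$ be their union. The number of elements of $M(s_{\theta,\rho})$ in $[r_j,r_{j+1})$ is then $\mathbf 1_{B_j}(\rho)$, and $|B_j|=(r_{j+1}-r_j)\delta_j$.

The points $-m\theta$, $0\le m<r_l$, are within $1/r_l$ of distinct multiples of $1/r_l$. So an arc $I$ contains $r_l|I|+O(1)$ of them. Taking $l=j$ and $l=j+1$ gives $|I\cap B_j|=|I||B_j|+O(\delta_j)$. As $B_i$ consists of at most $r_{i+1}$ arcs, for $i\le j$ we get
$$
|B_i\cap B_j|-|B_i||B_j|=O(r_{i+1}/r_{j+1})=O(2^{-(j-i)/2}).
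$$
The variance of $\sum_{j\le J}\mathbf 1_{B_j}$ is thus $O(J)$. Apply Chebyshev's inequality and the Borel--Cantelli lemma along the squares. Since the terms are bounded, we obtain $\sum_{j\le J}(\mathbf 1_{B_j}(\rho)-|B_j|)=o(J)$ for almost every $\rho$.

From $r_{j+1}\delta_j+r_j\delta_{j+1}=1$ we have $|B_j|=\frac{1-v}{1+uv}$, where $(u,v)=(\delta_{j+1}/\delta_j,\,r_j/r_{j+1})$. For almost every $\theta$, these pairs are equidistributed in $[0,1]^2$ with density $(\log2)^{-1}(1+uv)^{-2}$, and $\log r_j\sim\frac{\pi^2}{12\log2}\,j$. These are theorems of Jager and L\'evy; see \cite{DK}. The mean value of $|B_j|$ is therefore
$$
\frac1{\log2}\int_0^1\!\!\int_0^1\frac{1-v}{(1+uv)^3}\,du\,dv=\frac1{\log2}\int_0^1\frac{(1-v)(2+v)}{2(1+v)^2}\,dv=\frac12,
$$
and \eqref{typical} follows.
\end{proof}

\section{Related Questions}\label{sec5}

By Corollary \ref{counting}, the set of $x\in Y_3$ with $N(x,Q)/\log\log Q\to\alpha$ is non-empty exactly when $0\le\alpha\le1/\log(1+\sqrt2)$. By Theorem \ref{measure}, its packing dimension for the gauges $(\log\frac1r)^{-d}$ is $3$ when $\alpha=6\log2/\pi^2$. We have not computed this dimension for other $\alpha$. Is it a concave function of $\alpha$?

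Theorem \ref{Xinf} determines the counting functions on $X_3(\infty)$ up to a bounded error. It does not say which sequences with $T_{j+2}/T_j\to\infty$ and $\liminf T_{j+1}/T_j<\infty$ are comparable, term by term, to some $(Q_j(x))$. Is there a simple criterion?

Finally, the sets $X_t(n)$ and $Y_t(n)$ make sense for every Lagrange value $t$. Our proofs depend on Theorem \ref{balanced}, which is special to $t\le3$. For which $t$ are all these sets uncountable?

\end{document}
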